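# Global convergence and permanent mode collapse for drifting flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A drifting model learns a probability law by moving its samples along the difference of two normalized kernel averages, one over the data and one over the model. We ask whether the resulting population flow converges to the data from every smooth initial density. With the Bessel kernel, the score form of the flow is a repulsive Keller–Segel system on the torus. We prove that it converges globally and exponentially in relative entropy, at one fixed bandwidth that resolves the target. The rate is explicit and involves neither the dimension nor the initial density. For the two kernels in common use, global convergence is false. With the Gaussian kernel in dimension $d\ge4$, an open dense set of targets has an open set of initial data that undergo permanent mode collapse. With the Laplace kernel, collapse occurs for symmetric data in every dimension $d\ge3$.

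*2020 Mathematics Subject Classification.* 35B40; 35B35; 35Q49; 68T07.

*Keywords and phrases.* Drifting models; Keller–Segel system; Relative entropy; Mode collapse; Moment problem.

## 1 Introduction

Drifting [8] trains a one-step generator by attracting its samples to the data and repelling them from each other. With infinitely many samples and no optimization error, the model law $q$ and the target law $p$ satisfy

$$\partial_tq+\operatorname{div}\big(q\,(M_p-M_q)\big)=0,\qquad M_\mu(x)=\frac{\int k(x,y)\,y\,d\mu(y)}{\int k(x,y)\,d\mu(y)},\qquad\text{in }(0,\infty)\times\mathbb R^d. \tag{1.1}$$

The original kernel is the Laplace kernel $k=e^{-|x-y|/\sigma}$. For the Gaussian kernel $k=e^{-|x-y|^2/2\sigma^2}$, the velocity equals $\sigma^2\nabla\log\frac{k*p}{k*q}$. This score form defines a drifting flow for any kernel [6, 12].

These flows have no known gradient structure, and the available convergence theorems are perturbative or concern a uniform target. Our aim is to decide whether they converge globally.

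We show that (1.1) does not, for either kernel. We also show that the score form does when the kernel is the Green function of $1-\varepsilon^2\Delta$, called the Bessel kernel. On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ this flow is the Keller–Segel system

$$\partial_tq=\operatorname{div}\Big(q\,\nabla\log\frac wu\Big),\qquad w-\varepsilon^2\Delta w=q,\qquad u-\varepsilon^2\Delta u=p. \tag{1.2}$$

As in (1.1), the target enters only through a kernel average.

The proof treats (1.2) as a fourth-order equation for the ratio of the smoothed densities. Set

$$r=\frac wu,\qquad h=\log r,\qquad a=\nabla\log u,\qquad \ell=\frac{\operatorname{div}(u^2\nabla r)}{u^2r}=\Delta h+|\nabla h|^2+2a\cdot\nabla h. \tag{1.3}$$

Since $\Delta w=w\ell+r\Delta u$, System (1.2) becomes

$$\partial_tq=\operatorname{div}(q\nabla h),\qquad q=rp-\varepsilon^2w\ell. \tag{1.4}$$

For this system, $p>0$ and $q(0)=q^0\ge0$ are smooth probability densities. We assume that the bandwidth resolves the target:

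$$\kappa:=\varepsilon\|\nabla\log p\|_\infty\le\frac1{16},\qquad \frac34\,p\le u\le\frac32\,p. \tag{1.5}$$

By the maximum principle, the second condition follows from $\varepsilon^2|\Delta p|\le p/3$. Thus (1.5) holds for every smooth positive target once $\varepsilon$ is small, and it places no restriction on $q^0$. We denote by $\lambda>0$ the logarithmic Sobolev constant of $p$, so that

$$\int f\log f\;p\le\frac1{2\lambda}\int\frac{|\nabla f|^2}{f}\,p\qquad\text{whenever } f>0,\ \int fp=1. \tag{1.6}$$

The entropy and the three dissipations that we use are

$$H(q|p)=\int q\log\frac qp,\qquad D_1=\varepsilon^2\int w\ell^2,\qquad D_2=\int q|\nabla h|^2,\qquad I=\int w|\nabla h|^2.$$

The quantity $D_2$ is the training loss of drifting. It says nothing about the region where $q$ vanishes. The elliptic equation supplies the second-order term $D_1$, and together they control $I$, whose weight is positive everywhere.

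**Drifting models and previous work.** Drifting was introduced by Deng, Li, Li, Du and He [8]. Its Gaussian version is the score-difference flow of Weber [20]. For a uniform target, the score form is the diffusion-velocity method of Degond and Mustieles [7].

A drift that vanishes on the whole space forces $q=p$ [12, 16]. A steady state, however, needs the drift to vanish only on the support of $q$. Balasubramanian [4] obtains time-averaged bounds on the drift for finitely many particles. These do not give convergence of the law.

The closest results are in [19] and [1]. Stéphanovitch and Aamari [19] ask whether the population flow converges exponentially fast. They prove that, over Hölder classes of targets, the worst-case error decays at best logarithmically for the Gaussian kernel and polynomially for the Laplace kernel. This leaves open whether each solution converges. They recover exponential convergence by averaging over a continuum of bandwidths, for targets close to the uniform or Gaussian law.

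Agazzi, Bruno, Pasqualotto and Rigollet [1] study (1.2) for constant $p$ and point out its link with drifting. They prove exponential relaxation of strictly positive data when $\varepsilon$ is below a threshold that depends on the datum. They also indicate a variant for other targets, in which the kernel is built from $\nabla\log p$. For unnormalized kernel discrepancies, which are gradient flows, global convergence is known in the Coulomb case; see [5] and the references there.

Several of our techniques have precedents. Elbar, Perthame and Poulain [11] read a Keller–Segel system as a relaxed fourth-order equation whose entropy controls the Laplacian of the smoothed density. We use that device in (1.4). Integrations by parts like those of Proposition 2.3 are familiar for fourth-order equations [15]. The separation of stability into contraction of clusters and stability of their positions comes from aggregation equations [13, 3]. The expansion at large bandwidth is the flat limit of kernel interpolation [10], and it is studied for drifting in [2].

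**Contents of the paper.** Section 2 proves global exponential convergence for (1.2) (Theorem 2.1). Section 3 proves mode collapse for (1.1), with the Gaussian kernel (Theorem 3.1) and the Laplace kernel (Theorem 3.2). The solutions used in both sections are constructed in Section 4. Appendix A contains the algebraic lemma behind the Gaussian example.

## 2 Global convergence for the Bessel kernel

By Proposition 4.1, System (1.2) has a unique global smooth solution, and $w>0$.

**Theorem 2.1 (Global exponential convergence).** *Let $d\ge1$ and assume (1.5). For every smooth probability density $q^0$ and all $t\ge0$,*

$$H(q(t)|p)\le\exp\Big(-\frac{\lambda\,t}{6+9\lambda\varepsilon^2}\Big)\,H(q^0|p).$$

### 2.1 A priori estimates

The operator $(1-\varepsilon^2\Delta)^{-1}$ has a positive kernel and commutes with derivatives. Hence $|\nabla u|\le\|\nabla\log p\|_\infty u$, that is,

$$\varepsilon|a|\le\kappa. \tag{2.1}$$

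**Proposition 2.2 (Entropy dissipation).** *Smooth solutions of (1.2) satisfy*

$$\frac d{dt}H(q|p)\le-D_1-D_2+3\kappa\sqrt{D_1I}.$$

*Proof.* The continuity equation and (1.3) give

$$\frac d{dt}H(q|p)=\int q\,(\Delta h+\nabla\log p\cdot\nabla h)=\int q\ell-D_2+\int q\,(\nabla\log p-2a)\cdot\nabla h.$$

The first equality follows by integrating along characteristics, so it remains valid when $q$ has zeros. By (1.4),

$$\int q\ell=-D_1+\int\frac p{u^2}\operatorname{div}(u^2\nabla r)=-D_1-\int rp\,(\nabla\log p-2a)\cdot\nabla h.$$

Using (1.4) again, we find

$$\frac d{dt}H(q|p)=-D_1-D_2-\varepsilon^2\int w\ell\,(\nabla\log p-2a)\cdot\nabla h.$$

We conclude with (2.1) and the Cauchy–Schwarz inequality. ∎

The next estimate replaces the weight $q$ by $w$. It needs no lower bound on $q$.

**Proposition 2.3 (Control of the smoothed Fisher information).** *For every smooth probability density $q$,*

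$$I\le D_2+2D_1+6\kappa\sqrt{D_1I}+6\kappa^2I.$$

*Proof.* Put $g=|\nabla h|^2$ and $s=a\cdot\nabla h$. The equation for $w$ gives

$$I-D_2=\varepsilon^2\int g\,\Delta w. \tag{2.2}$$

We have $\operatorname{div}(w\nabla h)=w(\ell-s)$ and $\Delta h=\ell-2s-g$. Multiply Bochner's identity $\Delta g=2|D^2h|^2+2\nabla h\cdot\nabla\Delta h$ by $w$ and integrate by parts. This yields

$$\int g\Delta w=2\int w|D^2h|^2-2\int w(\ell-s)(\ell-2s)+2\int g\operatorname{div}(w\nabla h).$$

Since $w\nabla h=\nabla w-wa$, the last integral is

$$\int g\operatorname{div}(w\nabla h)=\int g\Delta w+2\int w\,a\cdot D^2h\,\nabla h.$$

We substitute and solve for $\int g\Delta w$:

$$\int g\Delta w=2\int w(\ell-s)(\ell-2s)-2\int w|D^2h|^2-4\int w\,a\cdot D^2h\,\nabla h.$$

By Young's inequality, the last two terms add up to at most $2\int w|a|^2g$. Moreover $\varepsilon^2\int ws^2\le\kappa^2I$ by (2.1). Therefore (2.2) gives

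$$I-D_2\le2\big(\sqrt{D_1}+\kappa\sqrt I\big)\big(\sqrt{D_1}+2\kappa\sqrt I\big)+2\kappa^2I,$$

which is the claim. ∎

**Proposition 2.4 (Entropy and dissipation).** *Assume (1.5). For every smooth probability density $q$,*

$$H(q|p)\le\Big(\frac1\lambda+\frac32\varepsilon^2\Big)(D_1+I).$$

*Proof.* Let $\varphi(x|y)=x\log(x/y)-x+y$, so that $0\le\varphi(x|y)\le(x-y)^2/y$. The two elliptic equations and $\int ru=\int q$ give

$$\int qh=H(w|u)+\varepsilon^2I+\varepsilon^2\int\nabla u\cdot\nabla r,\qquad \varepsilon^2\int\nabla u\cdot\nabla r=\int(rp-q).$$

Adding $\int q\log\frac q{rp}$, we obtain the identity

$$H(q|p)=H(w|u)+\varepsilon^2I+\int\varphi(q|rp). \tag{2.3}$$

By (1.4) and (1.5),

$$\int\varphi(q|rp)\le\varepsilon^4\int\frac up\,w\ell^2\le\frac32\varepsilon^2D_1.$$

For the first term of (2.3), we use the argument of Holley and Stroock [14], with (1.5) and (1.6):

$$H(w|u)=\min_{c>0}\int\varphi(r|c)\,u\le\frac32\min_{c>0}\int\varphi(r|c)\,p\le\frac3{4\lambda}\int rp\,|\nabla h|^2\le\frac I\lambda.$$

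Inserting both bounds in (2.3) ends the proof. ∎

### 2.2 Convergence $t\to\infty$

*Proof of Theorem 2.1.* In Proposition 2.2 we bound $-D_2$ by $-D_2/3$ and apply Proposition 2.3. This gives

$$\frac d{dt}H(q|p)\le-\frac13D_1-\Big(\frac13-2\kappa^2\Big)I+5\kappa\sqrt{D_1I}\le-\Big(\frac13-2\kappa^2-\frac52\kappa\Big)(D_1+I).$$

For $\kappa\le1/16$, the coefficient is at least $65/384>1/6$. Proposition 2.4 and Grönwall's lemma give the result. ∎

**Remark 2.5.** For constant $p$, condition (1.5) holds at every bandwidth and $\lambda=1$. The linearized entropy of the first Fourier mode then decays at the rate $2/(1+\varepsilon^2)$. In this case the rate of Theorem 2.1 is therefore optimal up to a factor $18$.

**Remark 2.6.** Suppose that $|\nabla\log p|\le L$, and let $K$ be the Bessel kernel of $\mathbb R^d$ with unit bandwidth. Then $u/p$ lies between the two numbers $\int K(z)e^{\pm\varepsilon L|z|}dz$, so (1.5) holds when $\varepsilon L\le c_d$. Also $\lambda$ is bounded below in terms of $L$ and $d$. A single bandwidth thus gives a uniform exponential rate on this whole class of targets. By [19], the Gaussian and Laplace kernels have no such uniform rate.

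## 3 Mode collapse for the Gaussian and Laplace kernels

We give the set $\mathcal P(\mathbb R^d)$ of probability measures the narrow topology. A solution of (1.1) is a continuous curve $q(t)=(X_t)_\#q^0$, where $X_t$ is the flow of $M_p-M_{q(t)}$. Global solutions exist for all data by Proposition 4.2.

**Theorem 3.1 (Gaussian kernel).** *Let $d\ge4$, $\sigma>0$ and $0<\theta<1/2$. There is an open dense set $\mathcal T\subset\mathcal P(\mathbb R^d)$ with the following property. For each $p\in\mathcal T$, there are a closed ball $B$ and a nonempty open set $\mathcal O\subset\mathcal P(\mathbb R^d)$ such that every solution with $q^0\in\mathcal O$ satisfies*

$$p(B)<\theta,\qquad q(t)(B)>1-\theta\quad\text{for all }t\ge0. \tag{3.1}$$

*Moreover, a mass $1-\theta$ of $q(t)$ is carried by $2^d$ sets whose diameters decay exponentially.*

For the second theorem, write $x=(x',x'')\in\mathbb R^3\times\mathbb R^{d-3}$. We call a measure *symmetric* if it is invariant under orthogonal maps of $x'$ and under $x''\mapsto-x''$.

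**Theorem 3.2 (Laplace kernel).** *Let $d\ge3$, $\sigma>0$ and $0<\theta<1/2$. There are a closed ball $B$ and nonempty sets $\mathcal T,\mathcal O$ such that (3.1) holds for every symmetric solution with $p\in\mathcal T$ and $q^0\in\mathcal O$. The set $\mathcal O$ is open among symmetric probability measures, and $\mathcal T$ is open among those carried by $\mathbb R^3\times\{0\}$.*

Property (3.1) excludes convergence to $p$, even along a subsequence. By openness, $q^0$ can be a smooth positive density in both theorems. So can $p$, in Theorem 3.1 and in Theorem 3.2 with $d=3$.

Equation (1.1) is invariant under a joint dilation of space and bandwidth. It therefore suffices to prove each theorem for one value of $\sigma$, which we take large.

### 3.1 A trapping lemma

**Lemma 3.3.** *Let $f$ be a $C^1$ vector field near $\xi^*\in(\mathbb R^n)^N$. Assume that $f(\xi^*)=0$ and that all eigenvalues of $Df(\xi^*)$ have negative real part. Given $\gamma,C_0>0$ and a small $\varrho>0$, there is $C_1$ such that the following holds for all small $\delta>0$.*

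*For $1\le i\le N$, let $\Gamma_i$ be a nonempty, locally equicontinuous family of curves $[0,\infty)\to\mathbb R^n$ starting in $B(\xi_i^*,\delta)$. Let $\omega(t)$ be the largest diameter of the sets $\Gamma_i(t)$. Suppose that, as long as $\Gamma_i(t)\subset B(\xi_i^*,\varrho)$ for all $i$, the curves are $C^1$ and*

$$(\dot x-\dot y)\cdot(x-y)\le-\gamma|x-y|^2+C_0\delta|x-y|\qquad\text{for }x,y\in\Gamma_i, \tag{3.2}$$

$$|\dot\xi-f(\xi)|\le C_0(\delta+\omega)\qquad\text{for }\xi\in\Gamma_1\times\dots\times\Gamma_N. \tag{3.3}$$

*Then $\Gamma_i(t)\subset B(\xi_i^*,C_1\delta)$ for all $i$ and all $t\ge0$.*

*Proof.* Up to the first exit time from the balls of radius $\varrho$, inequality (3.2) gives $\omega\le(2+C_0/\gamma)\delta$. Hence $\dot\xi=f(\xi)+O(\delta)$.

Choose a Euclidean norm in which $Df(\xi^*)$ is strictly dissipative. In a fixed neighbourhood of $\xi^*$ we then have

$$\frac d{dt}\|\xi-\xi^*\|\le-c\|\xi-\xi^*\|+C\delta.$$

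Thus $|\xi-\xi^*|<C_1\delta$ up to the exit time. If $C_1\delta<\varrho/2$, equicontinuity shows that this time is infinite. ∎

### 3.2 The Gaussian kernel

**Proposition 3.4 (A stable spurious equilibrium).** *Let $d\ge4$, $N=2^d$, and let $\sigma$ be large. There are a probability measure $\pi$, distinct points $\xi_i^*$, and weights $b_i>0$ of sum one, with the following properties. Set*

$$q_\xi=\sum_ib_i\delta_{\xi_i},\qquad f_i(\xi)=(M_\pi-M_{q_\xi})(\xi_i).$$

*Then $f(\xi^*)=0$, the symmetric matrices $A_i=D(M_\pi-M_{q_{\xi^*}})(\xi_i^*)$ are negative definite, and all eigenvalues of $Df(\xi^*)$ have negative real part.*

*Proof.* Let $\beta=\sigma^{-2}$. For a compactly supported $\mu$, let $\tilde\mu$ be the probability measure proportional to $e^{-\beta|y|^2/2}\mu$. Then

$$M_\mu=\beta^{-1}\nabla\log Z_\mu,\qquad Z_\mu(x)=\int e^{\beta x\cdot y}d\tilde\mu(y)=\sum_\alpha\frac{\beta^{|\alpha|}x^\alpha}{\alpha!}\int y^\alpha d\tilde\mu. \tag{3.4}$$

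Let $F=\sum_{|\alpha|\le4}F_\alpha x^\alpha$ and $z_1,\dots,z_N$ be given by Lemma A.1, normalized by $F_0=0$.

*Step 1. The moments of order at most four can be varied freely.* Consider the convex cone generated by the vectors $(y^\alpha)_{|\alpha|\le4}$, $y\in\mathbb R^d$. It contains $m^0=(N^{-1}\sum_iz_i^\alpha)_{|\alpha|\le4}$.

If $m^0$ were a boundary point, a supporting hyperplane would give a nonzero polynomial $G\ge0$ of degree at most four with $\sum_iG(z_i)=0$. Both $G$ and $\nabla G$ would vanish at every $z_i$, against Lemma A.1(ii).

So $m^0$ is interior to a small simplex contained in the cone. We represent each vertex by a finitely supported measure and use barycentric coordinates. Every $m$ near $m^0$ is then the moment vector of a nonnegative measure on a fixed finite set, with weights affine in $m$.

*Step 2. The equilibrium.* Fix a small $\eta>0$. For $\xi$ near $z$ and $\beta\le1$, Step 1 gives a probability measure $\pi_\xi$ with

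$$\int y^\alpha d\tilde\pi_\xi=\frac1N\sum_i\xi_i^\alpha-\eta\,\alpha!\,\beta^{4-|\alpha|}F_\alpha,\qquad|\alpha|\le4.$$

Let $Z^\xi(x)=N^{-1}\sum_ie^{\beta x\cdot\xi_i}$. By (3.4), locally in $C^2$ with respect to $(x,\xi)$,

$$Z^\xi=1+O(\beta),\qquad Z_{\pi_\xi}-Z^\xi=-\eta\beta^4F+O(\beta^5).$$

Hence, locally in $C^1$,

$$M_{\pi_\xi}-\beta^{-1}\nabla\log Z^\xi=-\eta\beta^3\big(\nabla F+O(\beta)\big). \tag{3.5}$$

The $z_i$ are nondegenerate critical points of $F$. The inverse function theorem therefore gives $\xi^*=z+O(\beta)$ such that (3.5), with $\xi=\xi^*$, vanishes at every $\xi_i^*$.

We now fix $\pi=\pi_{\xi^*}$ and take $b_i$ proportional to $e^{\beta|\xi_i^*|^2/2}$. Then $Z:=Z_{q_{\xi^*}}$ equals $Z^{\xi^*}$. It follows that $f(\xi^*)=0$ and

$$A_i=-\eta\beta^3\big(D^2F(z_i)+O(\beta)\big)<0.$$

*Step 3. Linearization.* Let $m_\alpha(\xi)=\int y^\alpha d\tilde q_\xi$. Define vectors of $\mathbb R^{dN}$ by

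$$P_\alpha=\big(\nabla(x^\alpha/Z)(\xi_i^*)\big)_i,\qquad Q_\alpha=N\nabla_\xi m_\alpha(\xi^*)=\Big(\nabla x^\alpha(\xi_i^*)-\beta\big((\xi_i^*)^\alpha-m_\alpha(\xi^*)\big)\xi_i^*\Big)_i.$$

For $\alpha\ne0$, both are bounded by $C^{|\alpha|}$, and both tend to $P^0_\alpha=(\nabla x^\alpha(z_i))_i$ as $\beta\to0$. Differentiating (3.4) gives

$$Df(\xi^*)=\operatorname{diag}(A_i)-\sum_{\alpha\ne0}\frac{\beta^{|\alpha|-1}}{N\alpha!}P_\alpha Q_\alpha^T.$$

Let $P,Q,P^0$ be the matrices formed by the columns with $1\le|\alpha|\le3$. Then

$$-\beta^{-3}Df(\xi^*)=R+P\Lambda Q^T,$$

where $\Lambda$ is diagonal with positive entries, and

$$R\to R_0=\eta\operatorname{diag}\big(D^2F(z_i)\big)+\sum_{|\alpha|=4}\frac{P^0_\alpha(P^0_\alpha)^T}{N\alpha!}\qquad\text{as }\beta\to0.$$

The matrix $R_0$ is symmetric positive definite. By Lemma A.1(i), $P^0$ is injective. The entries of $\Lambda$ blow up as $\beta\to0$, so the next step uses only their sign.

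*Step 4. The spectrum.* Suppose that $(\zeta+R+P\Lambda Q^T)v=0$ with $v\ne0$ and $\operatorname{Re}\zeta\ge0$. For small $\beta$, the matrix $\zeta+R$ is invertible, with $\|(\zeta+R)^{-1}\|\le C/(1+|\zeta|)$.

Thus $c=\Lambda Q^Tv$ is nonzero, and we normalize it by $|c|=1$. From $v=-(\zeta+R)^{-1}Pc$ we get

$$c^*Q^T(\zeta+R)^{-1}Pc=-c^*\Lambda^{-1}c\in(-\infty,0). \tag{3.6}$$

Let $\nu_j>0$ be the eigenvalues of $R_0$, and let $y_j$ be the coordinates of $P^0c$ in an orthonormal eigenbasis. Uniformly in $\zeta$ and $c$, the left side of (3.6) equals

$$\sum_j\frac{|y_j|^2}{\zeta+\nu_j}+\frac{o(1)}{1+|\zeta|}\qquad\text{as }\beta\to0.$$

All terms of the sum lie in one closed quadrant of the right half-plane, and $\sum_j|y_j|^2$ is bounded below. The sum is therefore at distance at least $c_0/(1+|\zeta|)$ from the negative real axis, with $c_0>0$ independent of $\beta$. This contradicts (3.6) for small $\beta$. ∎

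*Proof of Theorem 3.1.*

*Step 1. Trapping.* Let $B$ be a closed ball containing all the $B(\xi_i^*,1)$. For $x\in B$, the functions $k(x,y)$ and $k(x,y)y$, and their $x$-derivatives, are uniformly bounded and Lipschitz in $y$. Hence $\mu\mapsto M_\mu\in C^1(B)$ is locally Lipschitz for the bounded Lipschitz distance. The sets

$$\mathcal T_0=\{p:\ \|M_p-M_\pi\|_{C^1(B)}<\delta,\ \ p(B)<\theta\},$$

$$\mathcal O=\{q^0:\ q^0(B(\xi_i^*,\delta))>b_i-\delta\text{ for all }i\}$$

are open. Take $p\in\mathcal T_0$ and $q^0\in\mathcal O$, and let $\Gamma_i$ consist of the trajectories starting in $B(\xi_i^*,\delta)$.

Suppose that these trajectories lie in $B(\xi_i^*,\varrho)$ for every $i$. Then $q(t)$ is within $O(\varrho+\delta)$ of $q_{\xi^*}$, wherever its remaining mass may be. Since $A_i<0$, we can fix $\varrho$ and $\gamma>0$ such that $D(M_p-M_{q(t)})\le-\gamma$ on these balls for all small $\delta$. This gives (3.2), without the error term.

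Likewise, $q(t)$ is within $O(\delta+\omega)$ of $q_{\xi(t)}$ for any choice of $\xi_i\in\Gamma_i$, which gives (3.3). Lemma 3.3 applies. It yields (3.1) if $N\delta<\theta$, and also $\omega(t)\le2\delta e^{-\gamma t}$.

*Step 2. Density.* Let $\mathcal T$ be the union of all translates of $\mathcal T_0$. It is open, and Step 1 applies to its elements by translation invariance.

Given $\nu\in\mathcal P(\mathbb R^d)$ and $0<\theta'<\theta$, consider $\theta'\pi+(1-\theta')\nu(\cdot+x_0)$. As $|x_0|\to\infty$, the contribution of $\nu$ to the two integrals defining $M$ tends to zero in $C^1(B)$, and so does its mass in $B$. Since $M_{\theta'\pi}=M_\pi$, this measure belongs to $\mathcal T_0$ for large $|x_0|$. Its translate by $x_0$ lies in $\mathcal T$ and is within $\theta'$ of $\nu$ in total variation. ∎

### 3.3 The Laplace kernel

*Proof of Theorem 3.2.* Let $\varsigma_s$ be the uniform law on the sphere of radius $s$ in $\mathbb R^3\times\{0\}$. For a radial measure $\mu$ on this subspace and a unit vector $e$ in it, write $M_\mu(\rho e)=m_\mu(\rho)e$.

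By dominated convergence, the averages of $k(\rho e,y)$ and $k(\rho e,y)y$ against $\varsigma_s$ are $C^1$ in $(\rho,s)$ for $\rho$ near $1$. They tend to zero with their derivatives as $s\to\infty$. In particular, $\mu\mapsto m_\mu$ is narrowly continuous with values in $C^1([1/2,3/2])$.

*Step 1. A stable sphere.* We expand $e^{-|x-y|/\sigma}$ and use $\int y\,d\varsigma_s=0$. As $\sigma\to\infty$, locally in $C^1$,

$$\sigma\,m_{\varsigma_s}(\rho)\to\Psi(\rho,s):=-\frac s2\int_{-1}^1c\,\sqrt{\rho^2+s^2-2\rho sc}\;dc.$$

For a finite mixture of spheres, the limit is the same mixture of the functions $\Psi(\cdot,s)$. Direct integration gives

$$3\Psi(\rho,s)=\rho s-\frac{\rho^3}{5s}\quad(\rho\le s),\qquad 3\Psi(\rho,s)=s^2-\frac{s^4}{5\rho^2}\quad(\rho\ge s).$$

We need the following values.

| $s$ | $\sqrt{5/6}$ | $1$ | $4$ |
|---|---|---|---|
| $3\Psi(1,s)$ | $25/36$ | $4/5$ | $79/20$ |
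| $3\partial_\rho\Psi(1,s)$ | $5/18$ | $2/5$ | $77/20$ |

Define

$$\pi=\frac{567}{586}\,\varsigma_{\sqrt{5/6}}+\frac{19}{586}\,\varsigma_4,\qquad v(\rho,s)=m_\pi(\rho)-m_{\varsigma_s}(\rho).$$

Then $3\sigma v$ converges in $C^1$ near $(1,1)$ to a function $v_0$ with

$$v_0(1,1)=0,\qquad\partial_\rho v_0(1,1)=\frac{4613}{11720}-\frac25<0,\qquad\partial_sv_0(1,1)=-\frac65.$$

For a large fixed $\sigma$, the function $f(s)=v(s,s)$ therefore has a zero $s^*$ near $1$, with $f'(s^*)<0$ and $\partial_\rho v(s^*,s^*)<0$.

*Step 2. The data.* Let $B$ be the closed ball of radius $2$ centred at the origin. Let $\mathcal T$ consist of the symmetric probability measures $p$ on $\mathbb R^3\times\{0\}$ with

$$\|m_p-m_\pi\|_{C^1([1/2,3/2])}<\delta,\qquad p(B)<\theta.$$

This set is relatively open. It contains $\frac\theta2\pi+(1-\frac\theta2)\varsigma_L$ for large $L$.

Let $U=\{x:\ \big||x'|-s^*\big|<\delta,\ |x''|<\delta\}$, and let $\mathcal O$ consist of the symmetric $q^0$ with $q^0(U)>1-\delta$.

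*Step 3. Trapping.* The $x''$-component of $M_p$ is zero. Pairing $y''$ with $-y''$ shows that $x''\cdot(M_{q(t)}(x))''\ge0$, because $k$ decreases with distance. Hence $|x''|$ does not increase along trajectories.

Let $\Gamma$ be the family of radii $\rho(t)=|X_t(y)'|$ with $y\in U$. Let $\mu_t$ be the image of $q^0|_U$ under $y\mapsto(X_t(y)',0)$. While these radii stay within $\varrho$ of $s^*$, the measures $q(t)$ and $\mu_t$ are at bounded Lipschitz distance $O(\delta)$. Therefore

$$\dot\rho=m_p(\rho)-m_{\mu_t}(\rho)+O(\delta).$$

The measure $\mu_t$ is a mixture of spheres with radii in $\Gamma(t)$. For small $\varrho$ and $\delta$, we thus have $(m_p-m_{\mu_t})'\le-\gamma<0$ on $[s^*-\varrho,s^*+\varrho]$, which gives (3.2). Also $m_{\mu_t}=m_{\varsigma_s}+O(\omega)$ for every $s\in\Gamma(t)$, which gives (3.3). Lemma 3.3 with $n=N=1$ yields (3.1) for small $\delta<\theta$. ∎

**Remark 3.5.** These examples use targets with structure below the bandwidth and initial data near a trap. They do not decide convergence of (1.1) for targets that the bandwidth resolves. We also leave open the Gaussian kernel for $d\le3$, the Laplace kernel for $d\le2$, and the stability of the sphere under non-symmetric perturbations.

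## 4 Existence of solutions

The first result is proved in [1] for constant $p$ and positive data. The same standard method covers our setting.

**Proposition 4.1.** *Let $\varepsilon>0$, and let $p>0$ and $q^0\ge0$ be smooth probability densities on $\mathbb T^d$. System (1.2) has a unique global smooth solution.*

*Proof.* The periodic Bessel kernel is bounded below by some $c_\varepsilon>0$. Hence $w\ge c_\varepsilon$ for every probability density $q$.

Fix an integer $s>d/2+1$ and let $V=\nabla\log u-\nabla\log w$. On $H^s$-bounded sets of probability densities, the map $q\mapsto V$ is bounded into $H^{s+1}$ and Lipschitz from $L^2$ to $H^1$. The usual iteration for transport equations gives a unique local solution in $H^s$, which remains a probability density.

Since $q\ge0$,

$$-\operatorname{div}V=\frac{w-q}{\varepsilon^2w}-|\nabla\log w|^2-\Delta\log u\le\varepsilon^{-2}+\|\Delta\log u\|_\infty.$$

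Thus $q$, $w$ and $\nabla w$ are bounded on bounded time intervals. On such intervals, the Moser inequalities and the logarithmic elliptic estimate (see [17, Chapter 3]) give

$$\|V\|_{H^{s+1}}\le C(1+\|q\|_{H^s}),\qquad\|\nabla V\|_\infty\le C\log(e+\|q\|_{H^s}).$$

The commutator estimate

$$\frac d{dt}\|q\|_{H^s}\le C\|\nabla V\|_\infty\|q\|_{H^s}+C\|q\|_\infty\|V\|_{H^{s+1}}$$

then excludes blow-up in finite time, for every such $s$. ∎

**Proposition 4.2.** *For both kernels and all $p,q^0\in\mathcal P(\mathbb R^d)$, Equation (1.1) has a global solution. It can be chosen symmetric when the data are symmetric, and it is unique when $q^0$ has compact support.*

*Proof.* Let $\mu$ be a probability measure with $\mu(\bar B_R)\ge1/2$, and let $\nu$ be the probability measure proportional to $k(x,\cdot)\mu$. Jensen's inequality gives $\int\log(1/k)\,d\nu\le-\log\int k\,d\mu$. For both kernels it follows that

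$$|M_\mu(x)-x|\le|x|+R+2\sigma. \tag{4.1}$$

Choose $R_0$ with $q^0(\bar B_{R_0})\ge1/2$ and $p(\bar B_{R_0})\ge1/2$. By (4.1), the radius $R(t)=\max_{|y|\le R_0}|X_t(y)|$ grows at most exponentially. Using (4.1) again, we get $|X_t(y)|\le Ce^{Ct}(1+|y|)$, with $C$ depending only on $R_0$ and $\sigma$.

For bounded $x$ and $\mu(\bar B_R)\ge1/2$, the denominator of $M_\mu(x)$ is bounded below. So $M_\mu(x)$ is Lipschitz in $x$, and Lipschitz in $\mu$ for the bounded Lipschitz distance. For compactly supported $q^0$, the contraction argument of Dobrushin [9] gives a unique solution, which is global by the bound above. Uniqueness preserves symmetries.

In general, we apply this to the normalized restrictions of $q^0$ to large centred balls. The flows are uniformly bounded and Lipschitz on compact sets of $(t,y)$, so a subsequence converges locally uniformly. The image measures then converge narrowly, and the limit solves (1.1). ∎

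## Appendix A. A quartic polynomial with rigid minima

**Lemma A.1.** *Let $d\ge4$ and $N=2^d$. There is a quartic polynomial $F$ with nondegenerate local minima $z_1,\dots,z_N$ such that:*

*(i) a polynomial of degree at most three whose gradient vanishes at all the $z_i$ is constant;*

*(ii) a polynomial of degree at most four that vanishes with its gradient at all the $z_i$ is zero.*

*Proof.* Write $x_T=\prod_{j\in T}x_j$ for $T\subset\{1,\dots,d\}$. Let

$$F=\frac18\sum_i(x_i^2-1)^2-\tau E,\qquad E=\sum_{|T|=3}x_T.$$

For small $\tau>0$, this polynomial has nondegenerate local minima

$$z(v)=v+\tau\nabla E(v)+O(\tau^2),\qquad v\in\{-1,1\}^d.$$

Every function on the cube $\{-1,1\}^d$ is represented by a unique multilinear polynomial [18], whose degree we call the degree of the function. Restriction to the cube does not increase degrees.

Suppose that (i) or (ii) fails along a sequence $\tau_n\to0$, with polynomials $G_n$. In case (i) we take $G_n(0)=0$. After normalization and extraction, $G_n\to G\ne0$. Taylor's formula gives

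$$\nabla G(v)=0,\qquad\tau_n^{-1}\nabla G_n(v)\to-D^2G(v)\nabla E(v).$$

In case (ii) it also gives $G_n(v)=O(\tau_n^2)$. A linear map between finite-dimensional spaces has closed range. So there is a polynomial $\hat G$, subject to the same degree bound, with

$$\nabla\hat G=-D^2G\,\nabla E\quad\text{on the cube}. \tag{A.1}$$

In case (ii), $\hat G$ can be chosen to vanish on the cube as well.

*Case (i).* Each $\partial_iG$ is a quadratic polynomial vanishing on the cube, so $\partial_iG=\sum_jc_{ij}(x_j^2-1)$. Equality of mixed derivatives forces $c_{ij}=0$ for $i\ne j$. Then (A.1) reads

$$\partial_i\hat G(v)=-2c_{ii}\sum_{|T|=3,\ T\ni i}v_T.$$

The left side has degree at most two, so $c_{ii}=0$. Hence $G=0$, a contradiction.

*Case (ii).* Put $y_i=x_i^2-1$. Every polynomial of degree at most four can be written as

$$L_0+\sum_iy_iL_i+\sum_{i,j}c_{ij}y_iy_j,$$

where $L_0,\dots,L_d$ are multilinear, $\deg L_i\le2$ for $i\ge1$, and $c$ is a symmetric matrix. If it vanishes on the cube, then $L_0=0$, and its $i$-th derivative there is $2v_iL_i(v)$.

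It follows that $G=\sum c_{ij}y_iy_j$, so $\partial_{ij}G(v)=8c_{ij}v_iv_j$. It also follows that $v_i\partial_i\hat G(v)$ has degree at most two. But (A.1) gives

$$v_i\partial_i\hat G(v)=-8\sum_{|T|=3}\Big(\sum_{j\in T}c_{ij}\Big)v_T.$$

Thus $\sum_{j\in T}c_{ij}=0$ for every $i$ and every triple $T$. Since $d\ge4$, comparing triples that share two elements shows that each row of $c$ is constant, and hence zero. Again $G=0$, a contradiction. ∎
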